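\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathrm{M}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mag}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ehr}{\operatorname{ehr}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Magic positivity for sums of simplices containing a cube}
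\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Ehrhart polynomial of degree $n$ is magic positive if it has nonnegative coefficients in the basis $t^i(1+t)^{n-i}$. This property was recently conjectured for every Minkowski sum of coordinate simplices that contains the unit cube. We show that the conjecture is true in dimensions at most five and false in every higher dimension, and that neither a larger cube nor a fixed dilation repairs it. It holds for all sums of segments and triangles, but not for sums of tetrahedra. The positive results extend to Hilbert polynomials of multiplicity-free varieties and to Snapper polynomials of matroids.
\end{abstract}

\maketitle

\section{Introduction}

For an $n$-dimensional lattice polytope $Q$, the \emph{magic coefficients} $c_0(Q),\dotsc,c_n(Q)$ are defined by expanding its Ehrhart polynomial as
\[
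\ehr_Q(t)=\sum_{i=0}^n c_i(Q)\,t^i(1+t)^{n-i}.
\]
One says that $Q$ is \emph{magic positive} if they are all nonnegative \cite{FH}, and the same term applies to any polynomial of degree $n$. A magic positive polytope is Ehrhart positive, and a theorem of Br\"and\'en \cite{Bra} shows that its $h^*$-polynomial is real-rooted.

Many of the known examples are sums of simplices. Let $[n]=\{1,\dotsc,n\}$, and for a nonempty $I\subseteq[n]$, let $\Delta_I\subset\RR^n$ be the convex hull of the origin and the standard basis vectors $\be_j$ with $j\in I$. By a \emph{sum of simplices} we mean a Minkowski sum
\begin{equation}\label{eq:Q}
Q=y_1\Delta_{I_1}+\dotsb+y_m\Delta_{I_m}\qquad\text{with } y_1,\dotsc,y_m\in\ZZ_{>0}\text{ and } I_1\cup\dotsb\cup I_m=[n].
\end{equation}
Avila, Ferroni, and Morales \cite{AFM} proved magic positivity for Pitman--Stanley polytopes and for sums of simplices with sufficiently large parameters. Li \cite{Li} gave a sufficient condition in the wider setting of Snapper polynomials of matroids. The case of preorder polytopes, conjectured by Athanasiadis and Chapoton \cite{AC}, was established in \cite{Mat}. The paper \cite{PF} treats preorder-filter polytopes and the polytopes $Q+[0,1]^n$, and it proposes the following statement on the basis of extensive computations. Write $\one=(1,\dotsc,1)$.

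\begin{conjecture}\cite[Conjecture 6.1]{PF}\label{conj:magic}
A sum of simplices that contains $\one$ is magic positive.
\end{conjecture}

In \cite{PF} the sets $I_i$ are encoded by a bipartite graph, in which a weight $y_i$ corresponds to repeating $I_i$. The hypothesis is equivalent to $[0,1]^n\subseteq Q$. Our main theorem determines the dimensions in which the conjecture holds.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:magic} holds for $n\le5$ and fails for every $n\ge6$. Explicitly, the polytope
\[
Q_n=\sum_{i\in\ZZ/n\ZZ}\Delta_{\{i,\,i+1,\,i+2\}}\qquad(n\ge3)
\]
contains $\one$ and satisfies $c_{n-1}(Q_n)=n(5-n)/6$.
\end{theorem}

The point $\one$ lies on the boundary of $Q_n$, so one might hope to recover magic positivity by asking for a larger cube or by dilating. This is not possible.

\begin{theorem}\label{thm:dilation}
For all positive integers $C$ and $k$, there are an $n$ and a sum of simplices $Q\supseteq[0,C]^n$ such that $\ehr_Q(t)$ has a real root less than $-k$. None of $Q,2Q,\dotsc,kQ$ is magic positive.
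\end{theorem}

We prove our positive results for arbitrary polymatroids. Let $\P$ be an integer polymatroid on $[m]$ with rank function $\rk$ and rank $r=\rk([m])$. Its set of \emph{independent vectors} is
\[
I(\P)=\Big\{\bk\in\ZZ_{\ge0}^m:\sum_{i\in A}k_i\le\rk(A)\text{ for all }A\subseteq[m]\Big\},
\]
and its \emph{bases} are the independent vectors with $|\bk|=r$, where $|\bk|=\sum_ik_i$. Set
\[
\chi_\P(z_1,\dotsc,z_m)=\sum_{\bk\in I(\P)}z_1^{(k_1)}\dotsm z_m^{(k_m)},\qquad\text{where } z^{(k)}=\frac{z(z+1)\dotsm(z+k-1)}{k!}.
\]

\begin{definition}
A vector $\by\in\ZZ_{>0}^m$ is \emph{spanning} for $\P$ if $\by\ge\bb$ coordinatewise for some base $\bb$.
\end{definition}

The Ehrhart polynomial of a sum of simplices has the form $\chi_\P(t\by)$, and $\by$ is spanning when the polytope contains $\one$; see Proposition~\ref{prop:postnikov}.

\begin{theorem}\label{thm:positive}
Let $\by$ be spanning for a polymatroid $\P$ of rank $r$. Then $\chi_\P(t\by)$ is magic positive in each of the following cases:
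\begin{enumerate}
\item $y_i\ge\rk(i)-1$ for all $i\in[m]$;
\item $r\le5$.
\end{enumerate}
\end{theorem}

By the first part, Conjecture~\ref{conj:magic} holds in every dimension for sums of segments and triangles. As the summands of $Q_n$ are tetrahedra, the conjecture holds for all sums of simplices of dimension at most $d$ exactly when $d\le2$. For polymatroids, the bound $\rk(i)-1$ is sharp for every value of $\rk(i)\geq 3$; see Example~\ref{ex:sharp}.

\medskip
The polynomial $\chi_\P$ has the following geometric meaning. Let $Y_\P$ be the union of the coordinate subvarieties $\PP^{b_1}\times\dotsb\times\PP^{b_m}$ of a product of projective spaces, taken over the bases $\bb$ of $\P$. Recall that an irreducible subvariety of such a product is \emph{multiplicity-free} if its multidegrees are all $0$ or $1$. The dimensions of its coordinate projections form a polymatroid $\P$, and Brion \cite{Bri} showed that it degenerates to $Y_\P$. Eur and Larson \cite{EL} proved that $Y_\P$ also computes Euler characteristics in the augmented $K$-ring of a matroid, realizable or not. The common Hilbert polynomial is $\chi_\P$ (Proposition~\ref{prop:EL}), which gives the following consequence of Theorem~\ref{thm:positive}.

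\begin{corollary}\label{cor:geometric}
Let $\P$ and $\by$ be as in either case of Theorem~\ref{thm:positive}.
\begin{enumerate}
\item If $X$ is an irreducible multiplicity-free subvariety with polymatroid $\P$, then the Hilbert polynomial of $\mathcal O_X(y_1,\dotsc,y_m)$ is magic positive.
\item If $S_1,\dotsc,S_m$ are nonempty subsets of a matroid $\M$ with $\rk(A)=\rk_\M(\bigcup_{i\in A}S_i)$ for all $A$, then the Snapper polynomial $\chi(\M,\bigotimes_i\mathcal L_{S_i}^{\otimes ty_i})$ is magic positive.
\end{enumerate}
\end{corollary}

To prove Theorem~\ref{thm:positive}, we slice $I(\P)$ into smaller polymatroids and shell each slice. The use of shellability and $h$-vectors of matroid complexes for magic positivity is due to \cite{Li} and \cite{Mat}, and the proof of the first part is a short variant of that method. In the second part some slices contribute negatively and must be cancelled against others. The counterexamples arise by making such a slice dominate.

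\subsection*{Organization}
Section~\ref{sec:snapper} collects the facts about polymatroids and $\chi_\P$ that we need. Section~\ref{sec:positive} contains the proof of Theorem~\ref{thm:positive}, and Section~\ref{sec:counter} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:dilation}. Section~\ref{sec:examples} gives further examples and a question.

\section{Snapper polynomials of polymatroids}\label{sec:snapper}

We recall the exchange properties of polymatroids in Section~\ref{ssec:poly} and the interpretations of $\chi_\P$ in Section~\ref{ssec:interp}. Section~\ref{ssec:cone} gives the tests by which we will detect a failure of magic positivity.

\subsection{Polymatroids}\label{ssec:poly}
Write $\be_A=\sum_{i\in A}\be_i$, and let $\vee$ denote the coordinatewise maximum. We use two standard facts from \cite{HH}.
\begin{itemize}
\item (Augmentation) A finite nonempty down-closed subset $I$ of $\ZZ^m_{\ge0}$ equals $I(\P)$ for a polymatroid $\P$ if and only if, whenever $\bk,\bl\in I$ and $|\bk|<|\bl|$, there is a $j$ with $k_j<l_j$ and $\bk+\be_j\in I$.
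\item (Exchange) If $\bb$ and $\bb'$ are bases and $b'_j>b_j$, then there is an $i$ with $b'_i<b_i$ such that $\bb+\be_j-\be_i$ is a base.
\end{itemize}
By augmentation, for $\bk\in I(\P)$ and a base $\bb$, there is a base $\bb'$ with $\bk\le\bb'\le\bk\vee\bb$. Augmentation also shows that we obtain a polymatroid from $I(\P)$ if we impose upper bounds on some coordinates, or if we fix the values of some coordinates and then forget them, provided the result is nonempty.

\begin{lemma}\label{lem:slice}
Let $\by$ be spanning for $\P$. Let $\bk\in I(\P)$ have support $A$, and suppose that $k_i\ge y_i$ for all $i\in A$. Then
\[
\{\bl\in\ZZ_{\ge0}^{[m]\setminus A}: \bk+\bl\in I(\P)\text{ and } l_i\le y_i\text{ for all }i\notin A\}
\]
is the set of independent vectors of a polymatroid $\P_\bk$ of rank $r-|\bk|$.
\end{lemma}

\begin{proof}
Only the rank needs checking, and it is clearly at most $r-|\bk|$. Choose a base $\bb\le\by$, and then a base $\bb'$ with $\bk\le\bb'\le\bk\vee\bb$. The vector $\bb'$ agrees with $\bk$ on $A$ and is bounded by $\by$ elsewhere. Hence $\bb'-\bk\in I(\P_\bk)$.
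\end{proof}

\subsection{Lattice points and Euler characteristics}\label{ssec:interp}

\begin{proposition}\label{prop:postnikov}
Let $Q$ be as in \eqref{eq:Q}, and let $\P$ be the polymatroid of rank $n$ on $[m]$ with $\rk(A)=|\bigcup_{i\in A}I_i|$. Then $\ehr_Q(t)=\chi_\P(t\by)$. If $\one\in Q$, then $\by$ is spanning for $\P$.
\end{proposition}

\begin{proof}
The first statement is Postnikov's lattice point formula \cite[Theorem 11.3]{Pos}, applied to the simplices on the sets $I_i\cup\{0\}$, with weight zero on the full simplex.

If $\one\in Q$, then maximizing $\sum_{j\in J}x_j$ over $Q$ gives $|J|\le\sum_{i\,:\,I_i\cap J\ne\emptyset}y_i$ for every $J\subseteq[n]$. By Hall's theorem, there is a map $\phi\colon[n]\to[m]$ with $j\in I_{\phi(j)}$ for all $j$ and $|\phi^{-1}(i)|\le y_i$ for all $i$. The sizes of its fibers form a base of $\P$.
\end{proof}

The next result is needed only to deduce Corollary~\ref{cor:geometric} from Theorem~\ref{thm:positive}. The classes $\mathcal L_S$ and the map $\chi(\M,-)$ on the augmented $K$-ring are defined in \cite{LLPP}.

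\begin{proposition}\label{prop:EL}
(\cite[Theorem 1.2 and Corollary 1.3]{EL}, \cite[Corollary 7.5]{LLPP})
For any polymatroid $\P$, any $X$ and $(\M,S_1,\dotsc,S_m)$ related to $\P$ as in Corollary~\ref{cor:geometric}, and any $\mathbf z\in\ZZ^m$, each of
\[
\chi(Y_\P,\mathcal O(\mathbf z)),\qquad \chi(X,\mathcal O(\mathbf z)),\qquad \chi\big(\M,\mathcal L_{S_1}^{\otimes z_1}\otimes\dotsb\otimes\mathcal L_{S_m}^{\otimes z_m}\big)
\]
equals $\chi_\P(\mathbf z)$.
\end{proposition}

\subsection{The magic cone}\label{ssec:cone}
From now on, set $u=1+t$. Let $\Mag_r$ be the cone of nonnegative combinations of $u^r,tu^{r-1},\dotsc,t^r$. Then $\Mag_r\Mag_s\subseteq\Mag_{r+s}$, and
\begin{equation}\label{eq:linear}
yt+j=(y-j)t+ju\in\Mag_1\qquad\text{for }0\le j\le y.
\end{equation}
For $f=\sum_ic_it^iu^{r-i}$ of degree $r$, put
\[
f^\circ(t)=(-1)^rf(-t)=\sum_{i=0}^rc_i\,t^i(t-1)^{r-i}.
\]
The following lemma is immediate from this expression.

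\begin{lemma}\label{lem:test}
If $f\in\Mag_r$, then $f^\circ(t)\ge0$ for all real $t\ge1$. For any $f$, if $f^\circ(1)=0$, then $c_r=0$ and $c_{r-1}=(f^\circ)'(1)$.
\end{lemma}

Because $(-z)^{(k)}=(-1)^k\binom zk$, for $f(t)=\chi_\P(t\by)$ we have $f^\circ(t)=\chi^\circ_\P(t\by)$, where
\begin{equation}\label{eq:interior}
\chi^\circ_\P(z_1,\dotsc,z_m)=\sum_{\bk\in I(\P)}(-1)^{r-|\bk|}\binom{z_1}{k_1}\dotsm\binom{z_m}{k_m}.
\end{equation}
We will evaluate such sums with the identity
\begin{equation}\label{eq:alt}
\sum_{a=0}^p(-1)^{p-a}\binom za=\binom{z-1}p.
\end{equation}

\section{Magic positivity}\label{sec:positive}

We prove the two parts of Theorem~\ref{thm:positive} in Sections~\ref{ssec:large} and~\ref{ssec:five}.

\subsection{Shellings and Theorem~\ref{thm:positive}(1)}\label{ssec:large}
The next lemma is the lexicographic shelling of $Y_\P$, written in terms of Hilbert polynomials. Compare the sufficient conditions in \cite{AFM,Li,Mat}.

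\begin{lemma}\label{lem:shell}
If $\P$ has rank $r$ and $y_i\ge\rk(i)$ for all $i$, then $\chi_\P(t\by)\in\Mag_r$.
\end{lemma}

\begin{proof}
For a base $\bb$, let $R(\bb)$ be the set of $i$ such that $\bb+\be_j-\be_i$ is a base for some $j<i$. Let $0\le\bk\le\bb$. We claim that $\bb$ is lexicographically largest among the bases above $\bk$ if and only if $k_i=b_i$ for all $i\in R(\bb)$.

If $k_i<b_i$ for some $i\in R(\bb)$, then the corresponding base $\bb+\be_j-\be_i$ is larger than $\bb$ and lies above $\bk$. Conversely, let $\bb'\ge\bk$ be a larger base, and let $j$ be the first index at which it differs from $\bb$. Exchange gives an $i$ with $b'_i<b_i$ such that $\bb+\be_j-\be_i$ is a base. Then $i>j$, so $i\in R(\bb)$, and $k_i\le b'_i<b_i$. This proves the claim.

Grouping the independent vectors by the largest base above them, we obtain
\[
\chi_\P(t\by)=\sum_{\bb}\ \prod_{i\in R(\bb)}\binom{y_it+b_i-1}{b_i}\prod_{i\notin R(\bb)}\binom{y_it+b_i}{b_i}.
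\]
As $b_i\le y_i$, each summand lies in $\Mag_r$ by \eqref{eq:linear}.
\end{proof}

For a matroid $\M$, write $f_\M=\chi_\M(t\one)=\sum_{A\text{ independent}}t^{|A|}$. The lemma recovers the classical fact that $f_\M\in\Mag_{\rk\M}$, with the $h$-vector of $\M$ as its sequence of coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:positive}(1)]
Sort the independent vectors by the set $A$ of coordinates in which they exceed $\by$. For $i\in A$, the $i$th coordinate must equal $y_i+1$. Writing $\bk(A)=\sum_{i\in A}(y_i+1)\be_i$, we find
\[
\chi_\P(t\by)=\sum_{A\,:\,\bk(A)\in I(\P)}\chi_{\P_{\bk(A)}}\big(t\by|_{[m]\setminus A}\big)\prod_{i\in A}(y_it)^{(y_i+1)}.
\]
The first factor lies in $\Mag_{r-|\bk(A)|}$ by Lemmas~\ref{lem:slice} and~\ref{lem:shell}, and $(y_it)^{(y_i+1)}\in\Mag_{y_i+1}$ by \eqref{eq:linear}.
\end{proof}

\subsection{Rank at most five}\label{ssec:five}
The polynomial $t^{(j)}$ is not magic positive for $j\ge3$. We have $t^{(2)}=tu/2$ and
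\begin{equation}\label{eq:rising}
\begin{gathered}
t^{(3)}=tu\cdot\frac{2u-t}{6},\qquad t^{(4)}=tu\cdot\frac{6u^2-7tu+2t^2}{24},\\
t^{(5)}=tu\cdot\frac{24u^3-46tu^2+29t^2u-6t^3}{120}.
\end{gathered}
\end{equation}
The following lemma cancels the negative terms that come from a single coordinate.

\begin{lemma}\label{lem:one}
Let $\P$ be a polymatroid of rank $r\le5$ on $\{0\}\sqcup S$, and suppose that $\be_0+\be_B$ is a base for some $B\subseteq S$. Let $f_j=\sum_At^{|A|}$, where the sum runs over the $A\subseteq S$ with $j\be_0+\be_A\in I(\P)$. Then
\[
T(\P):=\sum_{j\ge2}t^{(j)}f_j\in\Mag_r.
\]
\end{lemma}

\begin{proof}
Imposing the bounds $k_x\le1$ for $x\in S$ changes neither the hypothesis nor $T(\P)$, so assume that $\rk(x)\le1$ for all $x\in S$. We induct on $|S|$. Let $\P\setminus x$ and $\P/x$ be obtained by fixing the coordinate $k_x$ to be $0$ and $1$, respectively.

Suppose that there is an $x\in S\setminus B$. Then $\P\setminus x$ satisfies the hypothesis in rank $r$. If $\be_0+\be_x\notin I(\P)$, then $T(\P)=T(\P\setminus x)$. Otherwise, augmenting $\be_0+\be_x$ from $\be_0+\be_B$ shows that $\P/x$ satisfies the hypothesis in rank $r-1$, and $T(\P)=T(\P\setminus x)+t\,T(\P/x)$. Either way we are done by induction. We may thus assume that $S=B$, a set of size $s=r-1\le4$.

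Suppose next that $\P\setminus x$ has rank $r-1$ for some $x\in S$. Augmenting a base of $\P\setminus x$ inside $\P$ can only add $\be_x$. Therefore $\be_x$ can be added to every independent vector of $\P\setminus x$, and $T(\P)=u\,T(\P\setminus x)$. We are again done by induction.

In the remaining case, every $\P\setminus x$ has rank $r$. Augmenting $\be_0+\be_{S\setminus x}$ inside $\P\setminus x$ shows that $2\be_0+\be_{S\setminus x}$ is a base. Hence
\[
f_2=u^s-t^s=u^{s-1}+tu^{s-2}+\dotsb+t^{s-1}.
\]
Let $d=\rk(0)$. For $j>d$ we have $f_j=0$. For $1\le j\le d$, Lemma~\ref{lem:slice} gives $f_j=f_{\M_j}$ for a matroid $\M_j$ of rank $s+1-j$ on $S$. We note the following property, for $1\le j<d$:
\begin{equation}\label{eq:star}
\text{if $A$ is independent in $\M_{j+1}$ and $x\in S$, then $A\cup x$ is independent in $\M_j$.}
\end{equation}
Indeed, $\be_S\in I(\P)$, and each $A'\subseteq A\cup x$ satisfies
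\[
\rk(A'\cup0)\ge\rk((A'\cap A)\cup0)\ge j+1+|A'\cap A|\ge j+|A'|.
\]

We now use \eqref{eq:rising} to check that $T(\P)/(tu)\in\Mag_{s-1}$. The term $j=2$ contributes $\frac12$ to every coefficient, so we may assume that $d\ge3$, and hence $s\ge2$.
\begin{itemize}
\item If $s=2$, then $f_3=1$, and the coefficient of $t$ is $\frac12-\frac16$.
\item If $s=3$, then $f_3=u+bt$ with $0\le b\le2$, and $f_4\in\{0,1\}$. The coefficients of $tu$ and $t^2$ are at least $\frac12-\frac16-\frac7{24}>0$ and $\frac12-\frac26>0$.
\item If $s=4$, then $f_3=u^2+b_1tu+b_2t^2$. If $\M_3$ has $v\le 4$ nonloops and $w\le\binom v2$ bases, then $b_1=v-2$ and $b_2=w-v+1$, so $0\le b_1\le2$ and $0\le b_2\le3$. When $d=3$, every coefficient is therefore at least $\frac12-\frac36=0$.
\item If $s=4$ and $d\ge4$, write $f_4=u+gt$, where $\M_4$ has $g+1$ nonloops, and write $f_5=\epsilon\in\{0,1\}$. By \eqref{eq:star}, every pair that contains a nonloop of $\M_4$ is a basis of $\M_3$. Thus $v=4$, and $w$ is at least $3,5,6,6$ for $g=0,1,2,3$. It follows that $b_1=2$ and $g\le b_2\le3$. Also, \eqref{eq:star} gives $g=3$ if $\epsilon=1$. The coefficients of $tu^2$, $t^2u$, and $t^3$ are
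\[
\frac{17}{24}+\frac g4-\frac{23\epsilon}{60},\qquad
\frac14+\frac{b_2}3-\frac{7g}{24}+\frac{29\epsilon}{120},\qquad
\frac{3-b_2}6+\frac g{12}-\frac\epsilon{20},
\]
and all three are nonnegative.
\end{itemize}
The coefficient of $u^{s-1}$ never receives a negative contribution, so the check is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(2)]
Replace each $i\in[m]$ by $y_i$ copies, giving a set of copies the rank of its image in $[m]$. A vector is independent in the new polymatroid exactly when its sums over copies form a vector in $I(\P)$. By the identity $(yt)^{(k)}=\sum_{k_1+\dotsb+k_y=k}t^{(k_1)}\dotsm t^{(k_y)}$, we may therefore assume that $\by=\one$, which is again spanning.

Sorting the independent vectors by their entries larger than $1$ gives
\[
\chi_\P(t\one)=\sum_{\bk}f_{\P_\bk}\prod_it^{(k_i)},
\]
where $\bk$ runs over the independent vectors with no entry equal to $1$. Each $\P_\bk$ is a matroid of rank $r-|\bk|$ by Lemma~\ref{lem:slice}, and $\bk$ has at most two nonzero entries because $r\le5$.

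The term $\bk=0$ lies in $\Mag_r$. If there are terms with support $\{i\}$, then $\be_i$ extends to a base with entries in $\{0,1\}$ by Lemma~\ref{lem:slice}, and the sum of these terms lies in $\Mag_r$ by Lemma~\ref{lem:one}.

Consider the terms with support $\{i,j\}$. The one with $\bk=2\be_i+2\be_j$ lies in $\Mag_r$. If there is another, then $r=5$, and we may assume that $3\be_i+2\be_j$ is a base. The sum of these terms is then
\[
t^2u^2\Big(\frac{u+gt}4+\epsilon\cdot\frac{2u-t}{12}\Big),
\]
where $\epsilon\in\{1,2\}$ and the rank one matroid $\P_{2\be_i+2\be_j}$ has $g+1$ nonloops. It suffices to show that $g\ge1$.

By Lemma~\ref{lem:slice}, there is a base $\be_i+\be_j+\be_A$ with $A\subseteq[m]\setminus\{i,j\}$ and $|A|=3$. Since $\rk(i)\ge3$ and $\rk(\{i,j\})=5$, for $x\in A$ the vector $2\be_i+2\be_j+\be_x$ is independent unless $\rk(\{j,x\})=\rk(j)=2$. If this happened for two elements $x,x'\in A$, submodularity would give $\rk(\{j,x,x'\})=2$, although $\be_j+\be_x+\be_{x'}$ is independent. So $A$ contains at least two nonloops, and $g\ge1$.
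\end{proof}

\section{Counterexamples}\label{sec:counter}

Both constructions rest on the fact that $\binom zd$ is negative for $d-2<z<d-1$. We arrange for a term of \eqref{eq:interior} with this factor to outweigh the others, and then apply Lemma~\ref{lem:test}.

\subsection{Sums of tetrahedra}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le5$, the conjecture follows from Proposition~\ref{prop:postnikov} and Theorem~\ref{thm:positive}(2).

Choosing $\be_i$ from the $i$th summand shows that $\one\in Q_n$. Let $\P$ be the polymatroid of $Q_n$. A nonempty proper subset of $\ZZ/n\ZZ$ is not invariant under translation by $1$, so
\[
\rk(A)=|A+\{0,1\}+\{0,1\}|\ge\min(|A|+2,\,n)\qquad\text{for all nonempty }A\subseteq\ZZ/n\ZZ.
\]
Consequently, for $i\notin A$, the vector $j\be_i+\be_A$ is independent if and only if $j\le3$ and $j+|A|\le n$.

In \eqref{eq:interior}, set $z_i=z$ and set all other variables equal to $1$. Only the vectors $j\be_i+\be_A$ contribute, and \eqref{eq:alt} gives
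\begin{align*}
\chi^\circ_\P(1,\dotsc,z,\dotsc,1)&=\sum_{j=0}^3\binom zj\sum_{a=0}^{n-j}(-1)^{n-j-a}\binom{n-1}a\\
&=\sum_{j=0}^3\binom zj\binom{n-2}{n-j}=\binom z2+(n-2)\binom z3.
\end{align*}
At $z=1$, this polynomial vanishes and has derivative $\frac12-\frac{n-2}6=\frac{5-n}6$. By the chain rule, $\ehr_{Q_n}^\circ(t)=\chi_\P^\circ(t\one)$ vanishes at $t=1$ with derivative $n(5-n)/6$. Lemma~\ref{lem:test} identifies this number with $c_{n-1}(Q_n)$.
\end{proof}

\subsection{Large cubes and dilations}

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
Set $d=k+2$, $a=2Cd$, and $\tau=k+\frac12$. Then $\alpha=a\tau$ is an integer larger than $d$. Choose an integer $N\ge\alpha(4dC\tau+1)$, put $n=N+d$ and $I=[n]\setminus[N]$, and define
\[
Q=C\Delta_{\{1\}}+\dotsb+C\Delta_{\{N\}}+a\Delta_{[n]}+\Delta_I.
\]
The first $N$ summands add up to $[0,C]^{[N]}$, and $a\Delta_{[n]}$ contains $[0,C]^I$. Hence $Q\supseteq[0,C]^n$.

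The independent vectors of the polymatroid of $Q$ are the $(\be_J,p,q)$ with $J\subseteq[N]$, $q\le d$, and $|J|+p+q\le n$. Summing \eqref{eq:interior} over $p$ by means of \eqref{eq:alt}, and writing $l=N-|J|$, we get
\[
\ehr^\circ_Q(\tau)=\sum_{q=0}^d\binom\tau qF_q,\qquad\text{where}\qquad F_q=\sum_{l=0}^N\binom Nl(C\tau)^{N-l}\binom{\alpha-1}{d-q+l}>0.
\]
Let $1\le q\le d$. The $l$th term of $F_{q-1}$ is nonzero only if $l+1\le\alpha$. In that case, the ratio of the $(l+1)$st term of $F_q$ to it is
\[
\frac{N-l}{(l+1)C\tau}\ge\frac{N-\alpha}{\alpha C\tau}\ge4d.
\]
All terms are nonnegative, so $F_q\ge4dF_{q-1}$. Because $\tau$ is half an odd integer, we also have
\[
\left|\binom\tau q\right|=\frac{|\tau-q+1|}q\left|\binom\tau{q-1}\right|\ge\frac1{2d}\left|\binom\tau{q-1}\right|.
\]
Each summand $\binom\tau qF_q$ is thus at least twice as large in absolute value as the one before it, and the sum has the sign of its last summand. Since
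\[
\binom\tau d=\frac1{d!}\Big(k+\frac12\Big)\Big(k-\frac12\Big)\dotsm\frac12\cdot\Big(-\frac12\Big)<0,
\]
we conclude that $\ehr^\circ_Q(\tau)<0$.

The leading coefficient of $\ehr_Q^\circ$ is positive, so $\ehr_Q^\circ$ has a root larger than $\tau$, and $\ehr_Q$ has a root less than $-k$. For $1\le j\le k$, we have $\tau/j>1$ and $\ehr^\circ_{jQ}(\tau/j)=\ehr_Q^\circ(\tau)<0$. By Lemma~\ref{lem:test}, $jQ$ is not magic positive.
\end{proof}

\section{Examples and problems}\label{sec:examples}

We first show that the weights in Theorem~\ref{thm:positive}(1) cannot be lowered, even at a single element and even when $\P$ comes from a variety.

\begin{example}\label{ex:sharp}
Fix integers $1\le y\le d-2$. For $N\ge d$, the closure in $(\PP^1)^N\times\PP^d$ of the graph of a generic linear map $\mathbb C^N\to\mathbb C^d$ is multiplicity-free. The independent vectors of its polymatroid $\P$ are the $(\be_J,q)$ with $q\le d$ and $|J|+q\le N$. The vector $\by=(1,\dotsc,1,y)$ is spanning, and only its last entry violates the bound in Theorem~\ref{thm:positive}(1). By \eqref{eq:interior}, we have $\chi^\circ_\P(t\by)=\sum_{q=0}^d\binom{yt}q\mu_q(t)$, where
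\[
\mu_q(t)=\sum_{l=q}^N(-1)^{l-q}\binom Nlt^{N-l}=(-1)^q(t-1)^N+\sum_{l=0}^{q-1}(-1)^{q-1-l}\binom Nlt^{N-l}.
\]
Take $\tau=(d-\frac32)/y$, which is larger than $1$. As $N\to\infty$,
\[
\tau^{-N}\chi^\circ_\P(\tau\by)=\binom{d-3/2}d\binom N{d-1}\tau^{1-d}+O(N^{d-2}).
\]
This is negative for large $N$, so $\chi_\P(t\by)$ is then not magic positive.
\end{example}

Conjecture~\ref{conj:magic} also fails for smooth polytopes with only two distinct summands.

\begin{example}
For $n\ge5$, let $Q=(n-1)\Delta_{[n]}+\Delta_{[3]}$. This polytope contains $\one$, and its toric variety is the blow-up of $\PP^n$ along a linear subspace of codimension four. Equations \eqref{eq:interior} and \eqref{eq:alt} give
\[
\ehr_Q^\circ(t)=\sum_{j=0}^3\binom tj\binom{(n-1)t-1}{n-j}.
\]
The four summands vanish at $t=1$, with derivatives $-\frac1n$, $1$, $\frac12$, and $-\frac{n-2}6$. Hence $c_{n-1}(Q)=\frac{11-n}6-\frac1n$, which is negative for $n\ge11$.
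\end{example}

The number of negative coefficients can grow linearly with the dimension.

\begin{example}
By the proof of Theorem~\ref{thm:main}, $\ehr^\circ_{Q_6}$ is negative just to the right of $1$, so it has a root $t_0>1$. Then $t_0/(t_0-1)$ is a positive root of $c(z)=\sum_ic_i(Q_6)z^i$. The product of $p$ copies of $Q_6$ is a sum of tetrahedra in $\RR^{6p}$ that contains $\one$, and its magic coefficients are the coefficients of $c(z)^p$. By Descartes' rule, they change sign at least $p$ times.
\end{example}

Magic positivity is stronger than real-rootedness of the $h^*$-polynomial, and our arguments do not decide whether this consequence of Conjecture~\ref{conj:magic} survives.

\begin{question}
Is the $h^*$-polynomial of every sum of simplices that contains $\one$ real-rooted?
\end{question}

By Theorem~\ref{thm:positive} and \cite{Bra}, the answer is yes in dimensions at most five, and in all dimensions when $y_i\ge|I_i|-1$ for every $i$.

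\end{document}
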